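\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\hu}{\hat{u}}
\newcommand{\cVt}{\mathcal{V}^t_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Well-Posedness for the HJB Equation\\ of the Robust Kalman--Bucy Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
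When the parameters of a Kalman--Bucy filter are uncertain, each candidate posterior distribution may be assigned a penalty which measures its implausibility. Allan and Cohen characterised this penalty as the only viscosity solution of a Hamilton--Jacobi--Bellman equation which explodes at the boundary of the state space. We give a short, self-contained proof of their theorem under weaker hypotheses. The argument rests on one comparison principle, obtained by composing the subsolution with a bounded increasing function of slope less than one. This yields both uniqueness and the continuity of the penalty, without auxiliary control problems or Lipschitz estimates on solutions.

Keywords: robust filtering, Kalman--Bucy filter, HJB equation, comparison principle, unbounded controls.

MSC 2020: 49L25, 35F21, 93E11.
\end{abstract}

\section{Introduction}

A stochastic filter estimates a hidden signal on the basis of a model, and the parameters of that model are rarely known exactly. For the Kalman--Bucy filter, Allan and Cohen \cite{AC19} account for this by charging a cost for each choice of parameters, and penalising a posterior distribution by the least cost at which it can be produced. This penalty is the value function $v$ of a deterministic control problem. Their main result \cite[Theorem~5.2]{AC19} identifies $v$ as the unique viscosity solution of a Hamilton--Jacobi--Bellman (HJB) equation among the functions which are bounded below and diverge, at any rate, at infinity and at the boundary of the state space. The controls are unbounded, the dynamics are quadratic in the state, and the coefficients are rough in time.

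The proof in \cite{AC19} introduces three further value functions. The first has bounded controls, and is infinite on part of the domain. The other two are obtained by raising and by lowering the initial cost far from a given compact set, and the last of them uses dynamics extended beyond the state space. A comparison theorem for bounded domains is then quoted twice. One of these applications depends on a local Lipschitz estimate, to be proved by adapting the arguments of Bardi and Da Lio \cite{BDL97}. Related uniqueness theorems appear in Allan and Cohen \cite{AC20}, and in Allan \cite{A21}, where the initial cost is again modified.

The literature on convex Hamilton--Jacobi equations offers another way to deal with rapid growth, namely to truncate the subsolution from above. This idea goes back to Alvarez \cite{Alv97}, whose results were extended to the Cauchy problem by Ishii \cite{I97}. Henderson and Lam \cite[Appendix~A]{HL24} and Bertucci and Lions \cite{BL26} carry out the truncation by composition with an increasing function of slope at most one, which is the form closest to ours. A second familiar device, used for unbounded controls by Da Lio and Ley \cite{DLL06,DLL08}, is to multiply one of the two functions being compared by a constant slightly less than one.

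The purpose of this note is to show that these two devices, combined in a single substitution, reduce the theorem of \cite{AC19} to an elementary argument. We replace a subsolution $u$ by
\[
\frac{1-\delta}{\delta}\arctan(\delta u).
\]
This function is bounded, so the explosion of the supersolution confines the comparison to a compact set. Its slope in $u$ is at most $1-\delta$, so a fraction $\delta$ of the running cost is left over to absorb the error due to large controls. Since the comparison holds for semicontinuous functions, it also proves that $v$ is continuous. We therefore need none of the three auxiliary value functions, and we neither use nor reprove the Lipschitz estimate. Beyond calculus, we rely only on existence and continuous dependence for ordinary differential equations.

Section~\ref{SecProblem} recalls the control problem. In Section~\ref{SecProperties} we check that $v$ is a subsolution and that its lower semicontinuous envelope is an exploding supersolution. The comparison principle and the theorem are proved in Section~\ref{SecUniqueness}.

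\section{The optimal control problem}\label{SecProblem}

We write
\[
U=\R\times(0,\infty),\qquad A=\R\times[0,\infty),\qquad Q=U\times(0,\infty),\qquad D=U\times[0,\infty).
\]
Let $c,\eta\colon[0,\infty)\to\R$ be continuous. For $(x,t)\in D$ and $k=(a,b)\in A$, set
\[
f(x,t,k)=\begin{pmatrix}-(x_1+\eta_t)(a+bx_2)\\ -bx_2^2-2ax_2+c_t^2\end{pmatrix}.
\]
This vector field describes the Kalman--Bucy filter in the coordinates $x=(\mu/\sigma^2-\eta_t,1/\sigma^2)$, where $\mu$ and $\sigma^2$ are the posterior mean and variance, $a$ and $b$ are the uncertain parameters of the signal, and $\eta$ is a realisation of the integral of $c$ against the observation process.

\begin{assumption}\label{Ass}
The initial cost $v_0\colon U\to\R$ is continuous, and its sublevel sets $\{v_0\le N\}$ are compact. The running cost $\gamma\colon(0,\infty)\times A\to[0,\infty]$ is continuous. For each $T>0$, it is bounded on $(0,T]\times B$ for every compact $B\subset\R\times(0,\infty)$, and
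\begin{equation}\label{eq:superlinear}
\inf_{0<t\le T}\frac{\gamma(t,k)}{|k|}\longrightarrow\infty\qquad\text{as}\quad|k|\longrightarrow\infty.
\end{equation}
\end{assumption}

A \emph{trajectory} on $[r,t]$ is an absolutely continuous path $w\colon[r,t]\to U$, together with a bounded measurable $A$-valued control $(k_s)$, such that $\dot w(s)=f(w(s),s,k_s)$ almost everywhere. The \emph{cost} of a trajectory on $[0,t]$ is
\[
v_0(w(0))+\int_0^t\gamma(s,k_s)\,\rd s,
\]
and the \emph{value function} $v(x,t)$ is the infimum of this cost over the trajectories with $w(t)=x$. In particular $v(\cdot,0)=v_0$. Adding a constant to $v_0$ simply adds the same constant to $v$, so we shall suppose that $v_0\ge0$, and hence that $v\ge0$.

\begin{remark}
This setting contains that of \cite{AC19}. There $f$ is extended to $\R^2$, and solutions which blow up or start outside $U$ are given infinite cost. The value function is the same, because a continuous solution which starts in $U$ satisfies $\dot w_2\ge-Cw_2$ while $w_2>0$, and so stays in $U$. The running cost in \cite{AC19} is used as a continuous function up to $t=0$, which implies our boundedness condition, and up to $b=0$, where we also allow it to tend to infinity. (Some condition at $t=0$ is necessary, as one sees by adding $1/t$ to $\gamma$.) We do not need the further hypotheses of \cite{AC19} that $v_0$ is locally Lipschitz, that $\gamma(t,0,0)<\infty$, and that $\gamma$ grows faster than $|k|^p$ for some $p>1$.
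\end{remark}

\section{Properties of the value function}\label{SecProperties}

\subsection{The viscosity inequalities}

The HJB equation of this problem is
\begin{equation}\label{eq:HJB}
\pa_tu+H(x,t,\nabla u)=0\quad\text{in }Q,\qquad H(x,t,p)=\sup_{k\in A}\big\{f(x,t,k)\cdot p-\gamma(t,k)\big\}.
\end{equation}
As $f$ is affine in $k$, condition \eqref{eq:superlinear} shows that on any bounded set of $(x,t,p)$ the expression in braces is at most $C-|k|$, whereas its value at $k=(0,1)$ is bounded below. On such a set, $H$ is therefore bounded and $k$ may be restricted to a fixed compact set. Consequently the supremum is attained, and $H$ is continuous.

\begin{definition}
An upper semicontinuous function $u\colon D\to\R$ is a \emph{subsolution} of \eqref{eq:HJB} if $\pa_t\vp+H(x,t,\nabla\vp)\le0$ at $(x,t)\in Q$ whenever $\vp$ is $C^1$ near this point and $u-\vp$ has a local maximum there. A lower semicontinuous function is a \emph{supersolution} if the reverse inequality holds at local minima. A \emph{viscosity solution} is a function which is both, and is thus continuous on $D$.
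\end{definition}

We will use the following consequence of the chain rule. If $w$ is a trajectory on $[r,t]$, and a $C^1$ function $\vp$ satisfies $\pa_t\vp+H(\cdot,\cdot,\nabla\vp)\le0$ at $(w(s),s)$ for $r<s<t$, then
\begin{equation}\label{eq:chain}
\vp(w(t),t)\le\vp(w(r),r)+\int_r^t\gamma(s,k_s)\,\rd s.
\end{equation}

\begin{lemma}\label{LemUsc}
The function $v$ is finite and upper semicontinuous on $D$.
\end{lemma}

\begin{proof}
Fix $(x,t)\in D$. As in \cite{AC19}, take $k_s=\big((c_s^2-x_2^2)/(2x_2),\,1\big)$. Then $w_2\equiv x_2$ solves the second state equation, and the first is linear in $w_1$. This gives a trajectory of finite cost with $w(t)=x$.

Now take any trajectory of finite cost with $w(t)=x$, and continue its control by $(0,1)$ after time $t$. By continuous dependence, for $(x',t')\in D$ near $(x,t)$ the same control gives a trajectory on $[0,t']$ ending at $x'$, whose cost is continuous in $(x',t')$. Thus the upper limit of $v$ at $(x,t)$ is at most the cost of $w$, and we take the infimum over $w$.
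\end{proof}

Let $v_*$ denote the lower semicontinuous envelope of $v$ on $D$, so that $0\le v_*\le v$. The second half of the next proof is the usual exit time argument; compare Bouchard and Touzi \cite{BT11}.

\begin{proposition}\label{PropVisc}
The function $v$ is a subsolution of \eqref{eq:HJB}, and $v_*$ is a supersolution.
\end{proposition}

\begin{proof}
Let $v-\vp$ have a local maximum at $(x,t)\in Q$. Take $k\in A$ with $\gamma(t,k)<\infty$ and, for small $h>0$, let $w$ be the trajectory on $[t-h,t]$ with constant control $k$ and $w(t)=x$. Since $w$ may be appended to any trajectory which reaches $w(t-h)$ at time $t-h$,
\[
\vp(x,t)-\vp(w(t-h),t-h)\le v(x,t)-v(w(t-h),t-h)\le\int_{t-h}^t\gamma(s,k)\,\rd s.
\]
Dividing by $h$, letting $h\to0$ and taking the supremum over $k$ gives the subsolution inequality.

Suppose next that $v_*-\vp$ has a local minimum at $z_0\in Q$, and that $\pa_t\vp+H(\cdot,\cdot,\nabla\vp)<0$ at $z_0$. After subtracting $|z-z_0|^2$ and a constant from $\vp$, we can find a closed ball $B\subset Q$, with centre $z_0$ and radius $\varepsilon$, such that
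\[
v_*(z_0)=\vp(z_0),\qquad v\ge\vp+\varepsilon^2\ \text{ on }\pa B,\qquad\pa_t\vp+H(\cdot,\cdot,\nabla\vp)\le0\ \text{ on }B.
\]
Let $w$ be a trajectory on $[0,t]$ whose graph ends in the interior of $B$. The graph starts outside $B$, so there is a last time $r$ at which it meets $\pa B$, after which it remains in $B$. By \eqref{eq:chain}, the cost of $w$ is at least
\[
v(w(r),r)+\int_r^t\gamma(s,k_s)\,\rd s\ge\vp(w(t),t)+\varepsilon^2.
\]
Hence $v\ge\vp+\varepsilon^2$ near $z_0$, which contradicts $v_*(z_0)=\vp(z_0)$.
\end{proof}

\subsection{Behaviour at the boundary}

\begin{definition}
A function $u\colon D\to\R$ belongs to $\cVt$ if it is bounded below and, for all $N$ and $T$, the set $\{(x,t)\in D: u(x,t)\le N,\ t\le T\}$ lies in a compact subset of $D$.
\end{definition}

The second condition says that $u\to\infty$ as $|x|\to\infty$ and as $x_2\to0$, uniformly in the remaining variables on bounded time intervals. This is therefore the class considered in \cite{AC19}. In the next proof, one function $G$ takes the place of the two logarithmic estimates used there.

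\begin{lemma}\label{LemBoundary}
We have $v_*\in\cVt$ and $v_*(\cdot,0)=v_0$.
\end{lemma}

\begin{proof}
The function $G(x)=(1+|x|^2)/x_2\ge2$ has compact sublevel sets in $U$, and
\[
f\cdot\nabla G=2a\,\frac{1-\eta_tx_1-x_2^2}{x_2}+b\big(1+\eta_t^2-(x_1+\eta_t)^2-x_2^2\big)+c_t^2\Big(1-\frac{1+x_1^2}{x_2^2}\Big).
\]
The right-hand side is at most $2|a|(1+|\eta_t|)G+b(1+\eta_t^2)+c_t^2$. Given $T$, it follows from \eqref{eq:superlinear} that $f\cdot\nabla\log G\le C(1+\gamma)$ on $U\times(0,T]\times A$. If $v(x,t)<N$ and $t<T$, we integrate along a trajectory of cost less than $N$ to obtain
\[
\log G(x)\le\max_{\{v_0\le N\}}\log G+C(T+N).
\]
Thus $\{v<N,\ t<T\}$ has compact closure in $D$. This closure contains $\{v_*<N,\ t<T\}$, so $v_*\in\cVt$.

Now let $g\in C^1(U)$ have compact support and satisfy $g\le v_0$. There is a constant $C$ such that $H(x,t,\nabla g(x))\le C$ on $U\times(0,1]$. Applying \eqref{eq:chain} to $\vp=g-Ct$ with $r=0$ gives $v\ge g-Ct$ for $t\le1$, whence $v_*(\cdot,0)\ge g$. Being continuous and nonnegative, $v_0$ is the supremum of all such $g$. Hence $v_0\le v_*(\cdot,0)\le v(\cdot,0)=v_0$.
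\end{proof}

\section{Comparison and uniqueness for the HJB equation}\label{SecUniqueness}

We now come to the theorem of Allan and Cohen, which we prove under Assumption~\ref{Ass}.

\begin{theorem}\label{Thm}
Equation \eqref{eq:HJB} has exactly one viscosity solution in $\cVt$ with initial value $v_0$, and this solution is the value function $v$.
\end{theorem}

It will follow from the next proposition, in which no growth condition is placed on the subsolution. After the substitution described in the introduction, we double the variables in the manner of Crandall, Ishii and Lions \cite{CIL92}.

\begin{proposition}\label{PropComp}
Let $u$ be a subsolution and $\hu\in\cVt$ a supersolution of \eqref{eq:HJB}. If $u(\cdot,0)\le\hu(\cdot,0)$, then $u\le\hu$ on $D$.
\end{proposition}

\begin{proof}
By adding a constant to both functions, we may assume that $\hu\ge0$. For $\delta\in(0,1)$, let
\[
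\theta(r)=\frac{1-\delta}{\delta}\arctan(\delta r),\qquad F(x,t)=\theta(u(x,t))-\hu(x,t)-\delta t.
\]
The function $\theta$ is bounded, $0<\theta'\le1-\delta$, and $\theta(r)\to r$ as $\delta\to0$. It therefore suffices to show that $F\le0$ for each $\delta$. Suppose instead that $M:=\sup_DF>0$.

On $\{F\ge0\}$ we have $\hu+\delta t\le\sup\theta$. Since $\hu\in\cVt$ and $F$ is upper semicontinuous, the set $\{F\ge0\}$ is compact, and $Z=\{F=M\}$ is nonempty and compact. At $t=0$ we have $\theta(u)\le\theta(\hu)\le\hu$, so $Z\subset Q$. Let $K\subset Q$ be a compact neighbourhood of $Z$. As $f$ is polynomial in $x$ and affine in $k$, condition \eqref{eq:superlinear} provides an $L>0$ such that
\begin{equation}\label{eq:Lip}
|f(x,t,k)-f(y,t,k)|\le L\big(1+\gamma(t,k)\big)|x-y|
\end{equation}
whenever $(x,t),(y,t)\in K$ and $\gamma(t,k)<\infty$.

For integers $m,n\ge1$, choose points $(x,t),(y,s)\in K$ which maximize
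\[
\theta(u(x,t))-\hu(y,s)-\delta s-P,\qquad\text{where}\quad P=\frac m2|x-y|^2+\frac n2|t-s|^2.
\]
The maximum is at least $M$, so at these points
\begin{equation}\label{eq:penalty}
M+P\le\theta(u(x,t))-\hu(y,s)-\delta s\le\sup\theta.
\end{equation}
Thus every sequence with $m,n\to\infty$ has a subsequence along which both points converge to the same $z\in K$. By \eqref{eq:penalty} and semicontinuity, $M+\limsup P\le F(z)\le M$, so that $z\in Z$ and $P\to0$. We may therefore fix an $m$ such that, for all $n\ge m$, both points lie in the interior of $K$ and
\begin{equation}\label{eq:small}
Lm|x-y|^2\le\delta/2.
\end{equation}

Put $p=m(x-y)$, $q=n(t-s)$ and $\lambda=\theta'(u(x,t))\in(0,1-\delta]$. Holding one point fixed and varying the other, we may test $\hu$ at $(y,s)$ with $-\delta s-P$, and test $u$ at $(x,t)$ with $\theta^{-1}(P+C)$, where the constant $C$ is chosen so that this function equals $u$ at $(x,t)$. This gives
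\[
q-\delta+H(y,s,p)\ge0,\qquad q+\lambda H(x,t,p/\lambda)\le0.
\]
Eliminating $q$, and using $\lambda\gamma\le(1-\delta)\gamma$, we find that
\begin{equation}\label{eq:key}
\delta+f(x,t,k)\cdot p-(1-\delta)\gamma(t,k)\le H(y,s,p)\qquad\text{for every }k\in A.
\end{equation}
Keeping $m$ fixed, let $n\to\infty$ along a subsequence for which both points converge, and retain the notation for the limits. Then $s=t$ by \eqref{eq:penalty}, while \eqref{eq:small} and \eqref{eq:key} persist by continuity. Choose $k$ which attains the supremum in $H(y,t,p)$, so that $\gamma(t,k)<\infty$. By \eqref{eq:key}, \eqref{eq:Lip} and \eqref{eq:small},
\[
\delta\big(1+\gamma(t,k)\big)\le\big(f(y,t,k)-f(x,t,k)\big)\cdot p\le\frac\delta2\big(1+\gamma(t,k)\big),
\]
which is impossible.
\end{proof}

It remains to deduce continuity from comparison, as is customary in the theory of discontinuous viscosity solutions (see Barles and Perthame \cite{BP87}).

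\begin{proof}[Proof of Theorem~\ref{Thm}]
By Proposition~\ref{PropVisc} and Lemma~\ref{LemBoundary}, we may apply Proposition~\ref{PropComp} with $u=v$ and $\hu=v_*$. Hence $v=v_*$, so $v$ is a viscosity solution in $\cVt$ with initial value $v_0$. If $u$ is another such solution, then the same proposition gives both $u\le v$ and $v\le u$.
\end{proof}

\begin{remark}[Vector-valued signals]
The proof also covers the extension indicated in \cite[Remark~5.6]{AC19}. Here $x_1\in\R^d$, the matrix $x_2$ is symmetric positive definite, $a$ is a $d\times d$ matrix, $b$ is symmetric positive semi-definite, and
\[
f=\big(-(a^\top+x_2b)(x_1+\eta_t),\ -x_2bx_2-x_2a-a^\top x_2+c_t^\top c_t\big).
\]
The boundedness condition on $\gamma$ is imposed for positive definite $b$, and the control $(0,1)$ becomes $(0,I)$. Only two calculations change. In Lemma~\ref{LemUsc} one takes $k_s=\big(\frac12x_2^{-1}(c_s^\top c_s-x_2^2),I\big)$. In Lemma~\ref{LemBoundary} one takes $G=\tr x_2+\tr R+x_1^\top Rx_1$, where $R=x_2^{-1}$. This function again has compact sublevel sets, and discarding nonpositive terms gives
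\[
f\cdot\nabla G\le2\tr\big(a(R-x_2)\big)-2\eta_t^\top aRx_1+\tr b+\eta_t^\top b\eta_t+\tr(c_t^\top c_t).
\]
Since $|Rx_1|^2\le(\tr R)\,x_1^\top Rx_1\le G^2$, this is at most $C(1+|k|)G$ on bounded time intervals, as required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A21} A.~L. Allan. Robust filtering and propagation of uncertainty in hidden Markov models. \emph{Electron. J. Probab.}, 26, 2021. arXiv:2005.04982.

\bibitem{AC19} A.~L. Allan and S.~N. Cohen. Parameter uncertainty in the Kalman--Bucy filter. \emph{SIAM J. Control Optim.}, 57:1646--1671, 2019. arXiv:1710.02046.

\bibitem{AC20} A.~L. Allan and S.~N. Cohen. Pathwise stochastic control with applications to robust filtering. \emph{Ann. Appl. Probab.}, 30:2274--2310, 2020. arXiv:1902.05434.

\bibitem{Alv97} O.~Alvarez. Bounded-from-below viscosity solutions of Hamilton--Jacobi equations. \emph{Differential Integral Equations}, 10:419--436, 1997.

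\bibitem{BDL97} M.~Bardi and F.~Da Lio. On the Bellman equation for some unbounded control problems. \emph{NoDEA Nonlinear Differential Equations Appl.}, 4:491--510, 1997.

\bibitem{BP87} G.~Barles and B.~Perthame. Discontinuous solutions of deterministic optimal stopping time problems. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 21:557--579, 1987.

\bibitem{BL26} C.~Bertucci and P.-L. Lions. Non-linear Stegall's lemma and general Hamilton--Jacobi--Bellman equations on Wasserstein spaces. arXiv:2606.31297, 2026.

\bibitem{BT11} B.~Bouchard and N.~Touzi. Weak dynamic programming principle for viscosity solutions. \emph{SIAM J. Control Optim.}, 49:948--962, 2011.

\bibitem{CIL92} M.~G. Crandall, H.~Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{DLL06} F.~Da Lio and O.~Ley. Uniqueness results for second-order Bellman--Isaacs equations under quadratic growth assumptions and applications. \emph{SIAM J. Control Optim.}, 45:74--106, 2006.

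\bibitem{DLL08} F.~Da Lio and O.~Ley. Uniqueness results for convex Hamilton--Jacobi equations under $p>1$ growth conditions on data. arXiv:0810.1435, 2008.

\bibitem{HL24} C.~Henderson and K.-Y. Lam. A Hamilton--Jacobi approach to road-field reaction-diffusion models. arXiv:2407.15760, 2024.

\bibitem{I97} H.~Ishii. Comparison results for Hamilton--Jacobi equations without growth condition on solutions from above. \emph{Appl. Anal.}, 67:357--372, 1997.

\end{thebibliography}

\end{document}
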